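\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\add}{add}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Injectivity of generalized Kashiwara operators\\[1mm]
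arising from quiver representations}

\vspace*{0.8cm}
{\bf Abstract}\\[1mm]
\parbox[t]{4.6in}{
Every element $C$ of the canonical basis, viewed as a component of Lusztig's
nilpotent variety, acts on the basis by generic extension. This action
generalizes the Kashiwara operators, and it is known to be injective when $C$
is rigid. We prove injectivity whenever the extensions between $C$ and some
cluster tilting module are supported on an acyclic quiver, which may be wild.
In Dynkin type no condition is placed on the elements acted upon. The proof
rests on a new property of Schofield's generic rank.}
\end{center}

\section{Introduction}

Let $\mathbf{B}$ be the canonical basis of the negative part of a quantized
enveloping algebra of symmetric type. Much of its combinatorics is built from
the Kashiwara operators $\widetilde{F}_i$ and the fact that they can be undone.
The string parametrization is an example. Marsh and Reineke~\cite{MR} compared
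it with Lusztig's parametrization in type $A$, and found that on certain cones
the effect of a long product of Kashiwara operators is computed by
representations of quivers. One of the reasons they give for studying such
cones is the connection with multiplication in the dual canonical basis.

Multiplication leads to a much larger family of operators. Let $b$ be a real
element of the dual canonical basis, so that $b^2$ is a basis element up to a
power of $q$. Leclerc~\cite{Le} conjectured, and Kang, Kashiwara, Kim and
Oh~\cite{KKKO1,KKKO2} proved, that the coefficient of an extreme power of $q$
in $bb'$ is a single basis element. This element determines $b'$. When $b$ is a
Chevalley generator one recovers a Kashiwara operator.

Aizenbud and Lapid~\cite{AL} defined a geometric counterpart for {\em all}
basis elements. They identify $\mathbf{B}$ with the set of components of
Lusztig's nilpotent varieties and take $D*C$ to be the generic extension. They
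prove that $D*C$ determines $D$ if $C$ is rigid. In type $A$, Lapid and
M\'{\i}nguez~\cite[Conjecture 5.1]{LM1} conjecture that $*$ always describes a
subrepresentation of a parabolic induction for $p$-adic general linear groups;
see~\cite{LM2} for recent results with a rigid factor. For rigid $C$ one can
recover $D$ as the cokernel of a general map from a fixed module. This method
is not available when $C$ has moduli, since an extension need not be in
general position relative to its own submodule.

We prove cancellation for a class of components that contains the rigid ones
and also wild families of any dimension. In Dynkin type the statement is this.
Suppose that there is a cluster tilting module $T$ such that the summands $T_j$
with $\Ext^1(T_j,y)\neq0$, for general $y\in C$, span an acyclic subquiver of
the quiver of $T$. Then $D\mapsto D*C$ and $D\mapsto C*D$ are injective on the
whole of $\mathbf{B}$ (Theorem~\ref{main}). The same holds for the part of
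$\mathbf{B}$ attached to a Weyl group element in any symmetric Kac--Moody type.
In particular, if that part is of acyclic cluster type then $*$ is cancellative
on it without any restriction. To our knowledge these are the first
cancellation results in which all the components involved may have generic
self-extensions. The theorem falls short of cancellation for every $C$, which
we leave open. It concerns the operation $*$, and we do not prove the
conjectured relation between $*$ and products of non-real elements.

Sections 2 and 3 collect what we need about nilpotent varieties and cluster
tilting modules. Sections 4 to 6 deal only with quivers. In \S4 we obtain three
homological properties of a general homomorphism, in \S5 we cut its image into
a torsion part and a semistable part, and in \S6 we compare two images one part
at a time. We return to the canonical basis in \S7.

\section{The canonical basis and nilpotent varieties}

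We work over $\C$, and all modules are finite-dimensional. Let $\Pi$ be the
preprojective algebra of a finite graph without loops. Let $\Lambda_d$ be the
variety of nilpotent $\Pi$-modules with dimension vector $d$, and let $\Comp$
be the set of irreducible components of all the $\Lambda_d$. By work of
Lusztig~\cite{Lu} and of Kashiwara and Saito~\cite{KS}, the set $\Comp$
parametrizes $\mathbf{B}$. There is a functorial duality
$\Ext^1_\Pi(x,y)\cong\Ext^1_\Pi(y,x)^*$; see~\cite{GLS1}.

A module $x$ is {\em rigid} if $\Ext^1_\Pi(x,x)=0$. Its orbit closure $[x]$ is
then a component, also called rigid. For $C,D\in\Comp$, let $e(D,C)$ be the
least dimension of $\Ext^1_\Pi(x,y)$ for $(x,y)\in D\times C$.

\begin{theorem}\label{AL} (Aizenbud and Lapid~\cite[Theorem 3.1]{AL})\\
Consider the exact sequences $0\to y\to z\to x\to0$ with $x\in D$, $y\in C$ and
$\dim\Ext^1_\Pi(x,y)=e(D,C)$. The closure $D*C$ of the set of their middle
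terms is a component.
\end{theorem}

If $C$ consists of the simple module at a vertex $i$, then $D\mapsto D*C$ and
$D\mapsto C*D$ are the Kashiwara operator $\widetilde{F}_i$ and its starred
version. Taking dual vector spaces gives a duality $x\mapsto x^\vee$ on
$\Pi$-modules, and $(C*D)^\vee=D^\vee*C^\vee$.

\section{Parametrizations arising from cluster tilting modules}

Let $w$ be an element of the Weyl group. Let $\CC_w$ be the associated category
of nilpotent $\Pi$-modules, in the convention of~\cite{GLS2}; see
also~\cite{BIRS}. It is closed under extensions and quotients, and it is a
Frobenius category whose stable category is $2$-Calabi--Yau. Let $\Comp_w$ be
the set of components whose general module lies in $\CC_w$. In Dynkin type we
have $\Comp_{w_0}=\Comp$.

Fix a basic cluster tilting module $T=\bigoplus_jT_j$ in $\CC_w$. Put
$E=\End_\Pi(T)$, and let $F=\Hom_\Pi(T,-)$, a functor to right $E$-modules.

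\begin{theorem}\label{known} (Buan, Iyama, Reiten and Scott~\cite{BIRS};
Geiss, Leclerc and Schr\"oer~\cite{GLS2}; Keller and Reiten~\cite{KR1})\\
(i) Each $x\in\CC_w$ fits into exact sequences $0\to T^1\to T^0\to x\to0$ and
$0\to x\to T^2\to T^3\to0$ with all $T^i$ in $\add T$.\\
(ii) The algebra $E$ has global dimension at most $3$.\\
(iii) If the $E$-modules $I$ and $Z$ vanish at the projective-injective
summands of $T$, then $\Ext^i_E(I,Z)\cong\Ext_E^{3-i}(Z,I)^*$.
\end{theorem}

For a module $x$ put $h(x)=\dimv Fx=(\dim\Hom_\Pi(T_j,x))_j$. For $D\in\Comp$,
let $h(D)$ be the general value of $h$ on $D$. The next lemma is a form of the
parametrization of components by indices~\cite{GLS3,Pl}.

\begin{lemma}\label{param}
Let $D\in\Comp_w$. There are $T^1,T^0\in\add T$ such that $D$ is the closure of
the set of cokernels of injective maps $T^1\to T^0$. The function $h$ is
injective on $\Comp_w$.
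\end{lemma}

\pf For fixed $T^1,T^0$ these cokernels form an irreducible constructible set,
if there are any. By Theorem~\ref{known}(i), countably many such sets cover a
dense open subset of $D$. So the closure of one of them contains $D$, and it
equals $D$ because $D$ is a component.

Since $T$ is rigid, each of these cokernels $x$ has a projective resolution
\begin{equation}\label{res}
0\to FT^1\to FT^0\to Fx\to0 .
\end{equation}
Let $U^1,U^0$ be chosen in the same way for $D'$, and suppose that
$h(D)=h(D')$. The Cartan matrix of $E$ is invertible by
Theorem~\ref{known}(ii), so $T^0\oplus U^1\cong U^0\oplus T^1$. The cokernels
of the injective maps $T^1\oplus U^1\to T^0\oplus U^1$ therefore form an
irreducible set whose closure contains $D$ and $D'$. Hence $D=D'$.~$\Box$

\begin{definition}
A component $C\in\Comp_w$ is {\em acyclic} if $T$ can be chosen so that the set
$$J=\{j:\Ext^1_\Pi(T_j,y)\neq0\mbox{ for general }y\in C\}$$
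spans a full subquiver of the quiver of $E$ without oriented cycles.
\end{definition}

A rigid module in $\CC_w$ lies in $\add T$ for some $T$, so rigid components
are acyclic, with $J$ empty.

For an acyclic $C$, let $H$ be the quotient of $E$ by the ideal generated by
the vertices outside $J$. No projective-injective summand belongs to $J$. Thus
$H$ is the endomorphism algebra of a cluster tilting object in the Calabi--Yau
reduction of $\CC_w$ at $\bigoplus_{j\notin J}T_j$; see~\cite{BIRS,IY}. Keller
and Reiten~\cite{KR2} show that such an algebra is hereditary if its quiver is
acyclic. We may therefore identify right $H$-modules with representations of an
acyclic quiver $Q$ with vertex set $J$. These modules are closed under
extensions in the category of $E$-modules.

\section{General homomorphisms of quiver representations}

In this section and the next two, $Q$ is any finite acyclic quiver. Modules are
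representations of $Q$, and $\Rep(\beta)$ is the affine space of those with
dimension vector $\beta$. The Euler form is
$$\eu{M}{M'}=\dim\Hom(M,M')-\dim\Ext^1(M,M').$$
Submodules of projective modules are projective, and $\Ext^1$ is right exact in
each variable.

{\bf Remark on Notation:} Inside the Euler form, or any linear form, a module
stands for its dimension vector. For a map $f:P^1\to P^0$ of projective modules
we write $\Hom(f,M)$ and $\Ext(f,M)$ for the kernel and cokernel of
$\Hom(P^0,M)\to\Hom(P^1,M)$; compare~\cite{DF}. A short exact sequence in $M$
gives a six-term exact sequence of these spaces. In particular $\Ext(f,-)$ is
right exact.

We first record the standard fact that a general map of projective modules has
a general cokernel.

\begin{lemma}\label{coker}
Suppose that a general map $g:P^1\to P^0$ has a cokernel with dimension vector
$\beta$. Let $O\subseteq\Rep(\beta)$ be nonempty, open and stable under base
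change. Then the cokernel of a general $g$ lies in $O$.
\end{lemma}

\pf Among the maps of maximal rank the condition is open, so it suffices to
find one map satisfying it. The quotients of $P^0$ form a nonempty open subset
of $\Rep(\beta)$. Choose one, $P^0/P$, that lies in $O$. The projective module
$P$ has the same dimension vector as the image of a general $g$, so it is
isomorphic to that image. Hence $P$ is the image of a map from $P^1$.~$\Box$

Now fix projective modules $P^1,P^0$ and an arbitrary dimension vector $\beta$.
Put $\alpha=\dimv P^0-\dimv P^1$; its entries may be negative. Let
$$\CU\subseteq\Hom(P^1,P^0)\times\Rep(\beta)$$
be the open set of pairs $(f,B)$ for which $\dim\Hom(f,B)$ is minimal. The
triples $(f,B,\varphi)$ with $\varphi\in\Hom(f,B)$ form a vector bundle $\CV$
over $\CU$. We call a triple {\em general} if $\varphi:P^0\to B$ has, at each
vertex, the largest rank attained on $\CV$. These ranks form a dimension vector
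$\gamma$, the {\em generic rank}. The general triples form a dense open subset
of $\CV$, so their images in $\CU$ and in $\Rep(\beta)$ are dense and open.

{\bf Example:} Let $Q$ have $m\geq1$ arrows from $1$ to $2$, and let
$\beta=(1,1)$. Let $\theta_j$ be the multiplicity in $P^0$ of the projective
module at $j$, minus its multiplicity in $P^1$. Then
$$\gamma=\left\{\begin{array}{ll}
(1,1)&\mbox{if }\theta_1>0\mbox{ and }\theta_1+\theta_2>0,\\
(0,1)&\mbox{if }\theta_1\leq0\mbox{ and }\theta_2>0,\\
(0,0)&\mbox{otherwise.}\end{array}\right.$$

Given a general triple, put
$$I=\mathrm{im}\,\varphi,\qquad R=B/I,\qquad P^2=\ker\varphi,$$
and let $k:P^1\to P^2$ be the map induced by $f$. The module $P^2$ is
projective. The kernels and cokernels of the maps
$\Hom(P^0,M)\to\Hom(P^2,M)\to\Hom(P^1,M)$ give an exact sequence
\begin{equation}\label{kc}
\Hom(f,M)\longrightarrow\Hom(k,M)
\stackrel{\partial_M}{\longrightarrow}\Ext^1(I,M),
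\end{equation}
natural in $M$. We also define a linear form
\begin{equation}\label{sigma}
\sigma(M)=\eu{\alpha-\gamma}{M}=\dim\Hom(k,M)-\dim\Ext(k,M).
\end{equation}

Parts (i) and (iii) of the next lemma go back to Schofield's study of the
generic rank~\cite[\S5]{Sc}. Part (ii) says that $B$ can be deformed freely
while $f$ is held fixed.

\begin{lemma}\label{general}
For a general triple the following hold.\\
(i) $\Ext(k,I)=0$.\\
(ii) The map $\partial_B$ takes the subspace $\Hom(k,I)$ onto $\Ext^1(I,B)$.\\
(iii) $\Hom(k,R)=0$.
\end{lemma}

\pf We use points over $\C[\epsilon]$, where $\epsilon^2=0$. A tangent vector
to $\CV$ consists of a map $f_1:P^1\to P^0$, a first-order deformation
$\widetilde B$ of $B$, and a lift $\widetilde\varphi:P^0\to\widetilde B$ of
$\varphi$ such that $\widetilde\varphi f+\epsilon\varphi f_1=0$. As $\CV$ is a
vector bundle over $\CU$, every pair $(f_1,\widetilde B)$ admits such a
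$\widetilde\varphi$.

At a vertex $j$, the minors of $\varphi$ of size $\gamma_j+1$ vanish on all of
$\CV$, and some minor of size $\gamma_j$ is nonzero at our triple. So the
$\C[\epsilon]$-span of the image of $\widetilde\varphi$ is, at each vertex, a
free direct summand lifting $I$. It meets $\epsilon B$ in $\epsilon I$. Thus
every tangent vector satisfies
\begin{equation}\label{flat}
\widetilde\varphi(P^2)\subseteq\epsilon I.
\end{equation}

(i) Any map $P^1\to I$ has the form $\varphi f_1$. Take the trivial deformation
of $B$ and a corresponding lift $\widetilde\varphi=\varphi+\epsilon\psi$. Then
$\psi(P^2)\subseteq I$ by~(\ref{flat}), and $\varphi f_1=-\psi|_{P^2}\circ k$.
So the class of $\varphi f_1$ in $\Ext(k,I)$ is zero.

(ii) Take $f_1=0$ and any $\widetilde B$, regarded as a self-extension of $B$.
By~(\ref{flat}), the restriction of $\widetilde\varphi$ to $P^2$ is an element
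of $\Hom(k,I)$. Its image under $\partial_B$ is the pull-back of
$\widetilde B$ to $I$. The pull-back map $\Ext^1(B,B)\to\Ext^1(I,B)$ is
surjective, and (ii) follows.

(iii) By (ii), the surjection $\Ext^1(I,B)\to\Ext^1(I,R)$ is zero. So
$\Ext^1(I,R)=0$, and by~(\ref{kc}) each element of $\Hom(k,R)$ is the
restriction of an element of $\Hom(f,R)$. Lift the latter to $\psi:P^0\to B$.
Then $\psi f$ has image in $I$, so $\psi f=-\varphi f_1$ for some $f_1$. Now
$f_1$, the trivial deformation of $B$ and $\varphi+\epsilon\psi$ form a tangent
vector. By~(\ref{flat}) we have $\psi(P^2)\subseteq I$, so the given element is
zero.~$\Box$

\section{The torsion and semistable parts of a general image}

Let $\CT_\sigma$ be the class of modules all of whose nonzero quotients have
$\sigma>0$. Let $\CF_\sigma$ be the class of modules all of whose submodules
have $\sigma\leq0$. These classes form a torsion pair; see~\cite[\S3]{BKT}.

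A module $M$ is {\em semistable} if $M\in\CF_\sigma$ and $\sigma(M)=0$. The
semistable modules form an abelian subcategory closed under
extensions~\cite{Ki}. Its simple objects are the {\em stable} modules, and we
call composition factors in this subcategory {\em stable factors}. Every proper
nonzero quotient of a stable module has $\sigma>0$. So a nonzero map from a
stable module to a module in $\CF_\sigma$ is injective.

We keep the general triple of \S4. Let $N$ be the largest submodule of $B$ that
lies in $\CT_\sigma$.

\begin{lemma}\label{parts}
(i) We have $R\in\CF_\sigma$ and $N\subseteq I$, and $M=I/N$ is semistable.\\
(ii) $\Hom(k,N)=\Hom(k,B)$ and $\Ext(k,N)=0$.\\
(iii) $\Ext^1(M,B/N)=0$.
\end{lemma}

\pf By Lemma~\ref{general}(iii) and~(\ref{sigma}), we have $R\in\CF_\sigma$.
Hence $\Hom(N,R)=0$ and $N\subseteq I$. Lemma~\ref{general}(i) gives
$\Ext(k,M)=0$, so $\sigma(M)=\dim\Hom(k,M)$. But $M$ is a submodule of
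$B/N\in\CF_\sigma$. So $M$ is semistable and $\Hom(k,M)=0$.

It follows that $\Ext(k,N)$ embeds in $\Ext(k,I)=0$. Also $\Hom(k,B/N)=0$,
since $B/N$ is an extension of $R$ by $M$. This proves (ii).

The composite $\Hom(k,B)\to\Ext^1(I,B)\to\Ext^1(I,B/N)$ is surjective by
Lemma~\ref{general}(ii). By naturality it factors through $\Hom(k,B/N)=0$.
Hence $\Ext^1(I,B/N)=0$. Since $\Hom(N,B/N)=0$, the space $\Ext^1(M,B/N)$
embeds in it, and (iii) follows.~$\Box$

The module $M$ may vary in a large family. We shall see that its stable factors
do not. Recall that the semistable modules with a given dimension vector have a
moduli space, whose points are their multisets of stable factors~\cite{Ki}.

\begin{theorem}\label{local} (Adriaenssens and Le Bruyn~\cite{ALB})\\
Let $S_1,\ldots,S_r$ be pairwise non-isomorphic stable modules. Form the quiver
with $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$. Near
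$\bigoplus S_i^{c_i}$, the moduli space is \'etale locally isomorphic to the
affine quotient of the representation space of this quiver in dimension
$(c_i)$, near the origin.
\end{theorem}

The following lemma should be compared with the stable decompositions of
Derksen and Weyman~\cite{DW}.

\begin{lemma}\label{order}
The distinct stable factors of $M$ can be numbered $S_1,\ldots,S_r$ so that
$\Ext^1(S_i,S_j)=0$ whenever $i\leq j$.
\end{lemma}

\pf By Lemma~\ref{parts}(iii), the spaces $\Hom(M_1,B/N)$ form a vector bundle
as $M_1$ runs over a neighbourhood of $M$ in its representation space. So all
$M_1$ in a smaller neighbourhood embed in $B/N$. They have $\sigma(M_1)=0$ and
are therefore semistable.

If $X$ and $Y$ are semistable submodules of $B/N$, then
$\sigma(X+Y)=-\sigma(X\cap Y)\geq0$, so $X+Y$ is semistable. Thus $B/N$ has a
largest semistable submodule, and the stable factors of each $M_1$ are among
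its stable factors. A dense open subset of the semistable locus therefore has
finite image in the moduli space. As this space is irreducible, it is a point.

If the quiver in Theorem~\ref{local} had a loop or an oriented cycle, the trace
along it would be a nonconstant invariant. The moduli space would then have
positive dimension. So this quiver is acyclic, which gives the
numbering.~$\Box$

\section{Recovering the generic rank}

Keep $\beta$ fixed and take a second pair of projective modules, with
associated vectors $\alpha'$ and $\gamma'$. Throughout this section we assume
that
\begin{equation}\label{hyp}
\eu{\alpha-\gamma}{z}+\eu{z}{\gamma}=\eu{\alpha'-\gamma'}{z}+\eu{z}{\gamma'}
\quad\mbox{for all }z.
\end{equation}
We can choose general triples for the two pairs with the same module $B$.
Objects belonging to the second triple will carry a prime. By~(\ref{hyp}),
every module $Z$ satisfies
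\begin{equation}\label{diff}
\sigma(Z)-\sigma'(Z)=\eu{Z}{\gamma'-\gamma}=\eu{Z}{R}-\eu{Z}{R'}.
\end{equation}

\begin{lemma}\label{torsion}
We have $N=N'$.
\end{lemma}

\pf Let $L$ be the largest submodule of $N$ in $\CT_{\sigma'}$, and put
$V=N/L$. We show that $V=0$.

Since $R'\in\CF_{\sigma'}$, we have $\Hom(L,R')=0$. Hence $\Ext^1(V,R')$ embeds
in $\Ext^1(N,R')$, and the composite $N\to B\to R'$ factors through a map
$v:V\to R'$. By Lemmas~\ref{general}(ii) and~\ref{parts}(ii), all the maps in
$$\Hom(k,N)\stackrel{\partial_B}{\longrightarrow}\Ext^1(I,B)
\longrightarrow\Ext^1(I,R')\longrightarrow\Ext^1(N,R')$$
are surjective. By naturality of $\partial$, their composite factors through
\begin{equation}\label{onto}
\Hom(k,V)\stackrel{v}{\longrightarrow}\Hom(k,R')
\stackrel{\partial_{R'}}{\longrightarrow}\Ext^1(I,R')
\longrightarrow\Ext^1(N,R').
\end{equation}
So the composite~(\ref{onto}) is surjective. As $V$ is a quotient of $N$,
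Lemma~\ref{parts}(ii) gives $\Ext(k,V)=0$. Therefore
\begin{equation}\label{lower}
\sigma(V)=\dim\Hom(k,V)\geq\dim\Ext^1(V,R').
\end{equation}

On the other hand $\sigma'(V)\leq0$, because $V\in\CF_{\sigma'}$. Also
$\eu{V}{R}\leq0$, because $V\in\CT_\sigma$ and $R\in\CF_\sigma$.
So~(\ref{diff}) gives
\begin{equation}\label{upper}
\sigma(V)\leq-\eu{V}{R'}=\dim\Ext^1(V,R')-\dim\Hom(V,R').
\end{equation}
Together, (\ref{lower}) and~(\ref{upper}) force $\Hom(V,R')=0$. Then $v=0$, so
the surjection~(\ref{onto}) is zero and $\Ext^1(V,R')=0$. Now~(\ref{upper})
reads $\sigma(V)\leq0$. Since $V\in\CT_\sigma$, we get $V=0$.

Thus $N\in\CT_{\sigma'}$, and so $N\subseteq N'$. The reverse inclusion follows
by symmetry.~$\Box$

\begin{lemma}\label{semistable}
We have $\dimv M=\dimv M'$.
\end{lemma}

\pf By Lemma~\ref{torsion}, both $M$ and $M'$ are submodules of $B/N$, which
lies in $\CF_\sigma\cap\CF_{\sigma'}$. Moreover
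$\gamma'-\gamma=\dimv M'-\dimv M$. By symmetry it suffices to show that
$\dimv M\leq\dimv M'$ at each vertex. Semistability will always refer to
$\sigma$.

Number the stable factors of $M$ as in Lemma~\ref{order}. Let $Y$ be maximal
among the submodules of $M'$ that are filtered by $S_1,\ldots,S_r$. Since
$\sigma(Y)=0$, we have $M'/Y\in\CF_\sigma$. A nonzero map $S_i\to M'/Y$ would be
injective, contrary to maximality. Hence $\eu{S_i}{M'/Y}\leq0$ for all $i$.

Let $\delta_i$ be the multiplicity of $S_i$ in $Y$ minus its multiplicity in
$M$. If $X$ is a semistable submodule of $M$, then $\sigma(X)=0$ and
$\sigma'(X)\leq0$. So~(\ref{diff}) gives
\begin{equation}\label{positive}
0\leq\eu{X}{M'}-\eu{X}{M}\leq\eu{X}{Y}-\eu{X}{M}
=\sum_i\delta_i\eu{X}{S_i}.
\end{equation}

Suppose that some $\delta_j$ is negative, and take the least such $j$. By
Lemma~\ref{order}, a module filtered by the $S_i$ has such a filtration in
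which the indices weakly increase from the bottom to the top. So $M$ has a
submodule that is filtered by $S_1,\ldots,S_j$ and involves $S_j$. Let $X$ be a
minimal one.

The same reordering shows that $\Hom(X,S_j)\neq0$. For $i\neq j$ we have
$\Hom(X,S_i)=0$. Indeed, this is clear for $i>j$, and for $i<j$ the kernel of a
nonzero map would contradict minimality. Finally, $\Ext^1(X,S_i)=0$ for
$i\geq j$. Thus $\eu{X}{S_i}$ is at most zero for $i<j$, positive for $i=j$,
and zero for $i>j$. The sum in~(\ref{positive}) is then negative, a
contradiction.

So all $\delta_i\geq0$, and $\dimv M\leq\dimv Y\leq\dimv M'$.~$\Box$

Since $\gamma=\dimv N+\dimv M$ and the Euler form is nondegenerate, the two
lemmas give:

\begin{theorem}\label{quiver}
Let $Q$ be an acyclic quiver and $\beta$ a dimension vector. Let $\gamma$ and
$\gamma'$ be the generic ranks for $(\alpha,\beta)$ and $(\alpha',\beta)$.
If~(\ref{hyp}) holds, then $\gamma=\gamma'$ and $\alpha=\alpha'$.
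\end{theorem}

{\bf Example:} In the example of \S4, the left side of~(\ref{hyp}) takes the
values $(\theta_1-m\gamma_2,\ \theta_2+m\gamma_1)$ on the two simple modules.
The three regions are translated by $(-m,m)$, $(-m,0)$ and $(0,0)$, and their
images are disjoint. The images miss the $\binom m2$ lattice points $(a,b)$ with
$a>-m$, $b>0$ and $a+b\leq0$. So the map is bijective when $m=1$, where $B$ is
rigid, and only injective when $m\geq2$.

\section{Description of the function $D\mapsto D*C$}

Let $C\in\Comp_w$ be acyclic, with $T$, $J$, $H$ and $Q$ as in \S3. For general
$y\in C$, the $E$-module
$$B_y=\Ext^1_\Pi(T,y)$$
is a representation of $Q$. Let $\beta$ be its dimension vector. Given
$D\in\Comp_w$, choose $T^1,T^0$ as in Lemma~\ref{param} and put
$P^i=FT^i\otimes_EH$. These are projective representations of $Q$. Let
$\alpha$ and $\gamma$ be the vectors attached to $P^1,P^0,\beta$ in \S4, and
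extend $\gamma$ by zero outside $J$.

\begin{prop}\label{formula}
We have $h(D*C)=h(D)+h(C)-\gamma$.
\end{prop}

\pf We first show that $B_y$ is a general representation. By
Lemma~\ref{param}, we may take $y$ to be the cokernel of a general map
$g:U^1\to U^0$ in $\add T$. Then
$$B_y^*\cong\Ext^1_\Pi(y,T)\cong
\mathrm{coker}\big(\Hom_\Pi(U^0,T)\to\Hom_\Pi(U^1,T)\big).$$
This is a left $H$-module, so it is unchanged by $H\otimes_E-$. It is therefore
the cokernel of the induced map of projective left $H$-modules. This map depends
linearly on $g$, and every map between those projective modules occurs. By
Lemma~\ref{coker} for the opposite quiver, $B_y$ lies, for general $g$, in any
prescribed nonempty open subset of $\Rep(\beta)$ stable under base change.

Next let $x$ be the cokernel of an injective map $t:T^1\to T^0$, and put
$f=Ft\otimes_EH$. The assignment $t\mapsto f$ extends to a linear surjection
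$\Hom_\Pi(T^1,T^0)\to\Hom(P^1,P^0)$. We have
$$\Hom(f,B_y)=\Hom_E(Fx,B_y)
=\ker\big(\Ext^1_\Pi(T^0,y)\to\Ext^1_\Pi(T^1,y)\big).$$
An extension $0\to y\to z\to x\to0$ gives an exact sequence
\begin{equation}\label{connecting}
0\to Fy\to Fz\to Fx\stackrel{\varphi}{\longrightarrow}B_y .
\end{equation}
Under the identifications above, $\varphi$ is the pull-back of the extension
class to $T^0$. By the long exact sequence for $\Hom_\Pi(-,y)$, every element
of $\Hom(f,B_y)$ arises in this way.

So if we choose $g$, then $t$, and then the extension class generally, the
triple $(f,B_y,\varphi)$ is general. In that case~(\ref{connecting}) gives
$h(z)=h(D)+h(C)-\gamma$. The extensions in Theorem~\ref{AL} are parametrized by
a vector bundle over a dense open subset of $D\times C$, and our choices form a
dense subset of it. Hence these modules $z$ are dense in $D*C$.~$\Box$

We come to the main theorem.

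\begin{theorem}\label{main}
Let $C\in\Comp_w$ be acyclic, and let $D,D'\in\Comp_w$ be arbitrary. If
$D*C=D'*C$ or $C*D=C*D'$, then $D=D'$.
\end{theorem}

\pf Suppose that $D*C=D'*C$. Let $\alpha',\gamma'$ be the vectors belonging to
$D'$. By Proposition~\ref{formula},
\begin{equation}\label{equal}
h(D)-\gamma=h(D')-\gamma'.
\end{equation}
Let $\chi=\sum_i(-1)^i\dim\Ext^i_E$ be the Euler form of $E$, and let $Z$ be a
representation of $Q$. The resolution~(\ref{res}) and
Theorem~\ref{known}(iii) give, respectively,
$$\chi(h(D),Z)=\eu{\alpha}{Z},\qquad
\chi(\gamma,Z)=\eu{\gamma}{Z}-\eu{Z}{\gamma}.$$
So applying $\chi(-,Z)$ to~(\ref{equal}) yields~(\ref{hyp}).
Theorem~\ref{quiver} shows that $\gamma=\gamma'$. Then $h(D)=h(D')$
by~(\ref{equal}), and $D=D'$ by Lemma~\ref{param}.

If $C*D=C*D'$, then $D^\vee*C^\vee=D'^\vee*C^\vee$. We repeat the argument with
the rigid module $T^\vee$. The second sequence in Theorem~\ref{known}(i)
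supplies the resolutions needed in Lemma~\ref{param}. The algebras $E$ and $H$
are replaced by their opposites, and $J$ is unchanged because
$\Ext^1_\Pi(T_j^\vee,y^\vee)\cong\Ext^1_\Pi(T_j,y)^*$. Nothing else about
$\CC_w$ was used, so $D^\vee=D'^\vee$.~$\Box$

We expect the theorem to hold for every $C$. The main obstacle is
Lemma~\ref{general}, whose proof needs $H$ to be hereditary.

\begin{cor}
Suppose that the non-projective summands of some cluster tilting module in
$\CC_w$ span an acyclic quiver. Then $*$ satisfies both cancellation laws on
$\Comp_w$.
\end{cor}

\pf Every component in $\Comp_w$ is acyclic.~$\Box$

This applies, in any symmetric Kac--Moody type, when $w=c^2$ for a Coxeter
element $c$ with $\ell(c^2)=2\ell(c)$; see~\cite{BIRS,GLS2}. We end by showing
that the theorem reaches far beyond the rigid components in Dynkin type too.

\begin{prop}
In types $A_n$ ($n\geq6$), $D_n$ ($n\geq5$), $E_6$, $E_7$ and $E_8$ there are
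acyclic components $C$ with $e(C,C)$ arbitrarily large.
\end{prop}

\pf Choose a path $l,i,j,k$ in the Dynkin diagram. Let $c_+$ and $c_-$ be the
products of the simple reflections in the two colour classes, with $l$ and $j$
in the first. The Coxeter number is at least $7$, so the alternating reduced
expression $c_+c_-c_+\cdots$ for $w_0$ has at least seven factors.

The summands of the associated cluster tilting module correspond to the letters
of this expression~\cite{BIRS,GLS2}. Write $i_s$ for the $s$th occurrence of
$i$. Only last occurrences are projective. Among the non-projective vertices,
up to reversing all arrows, there are arrows $i_{s+1}\to i_s$ and arrows from
each letter to the next occurrence of each neighbouring letter. So we find the
full subquiver
$$j_1\to i_1\leftarrow i_2\to j_3\leftarrow k_2\to k_1\leftarrow j_1,
\qquad l_1\to i_1 .$$
It is connected, acyclic and wild, with seven vertices, so its mutation class is
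infinite~\cite{BR}. Mutation of cluster tilting modules induces mutation of
their quivers~\cite{BIRS,GLS2}. Hence some $T$ has two non-projective summands
joined by $m\geq3$ arrows. Let $H$ and $Q$ belong to these two vertices, and put
$\beta=(s,s)$.

Take $B\in\Rep(\beta)$. Write the minimal projective presentation of the left
$E$-module $B^*$ as $\Hom_\Pi(g_0,T)$, where $g_0:U^1\to U^0$ is a map in
$\add T$. It induces the minimal projective resolution of $B^*$ over $H$. Embed
$U^1$ in a projective-injective module $P$. The quotient $P/U^1$ is rigid, so
$C=[P/U^1]*[U^0]$ is a component by Theorem~\ref{AL}. It is the closure of the
set of cokernels $y_g$ of the maps $U^1\to P\oplus U^0$ with second entry $g$.

We have $\Ext^1_\Pi(T,y_{g_0})\cong B$, so $C$ is acyclic by semicontinuity. The
multiplicities of the two summands in $U^0$ and $U^1$ give
$\chi(Fy_g,Z)=-\eu{Z}{\beta}$ for every representation $Z$ of $Q$. For general
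$g$ the induced map of projective $H$-modules is still injective, so $B_{y_g}$
has dimension vector $\beta$. Let $x,y\in C$ be general. The proof of
Proposition~\ref{formula} and the resolution~(\ref{res}) now give
$$\dim\Ext^1_\Pi(x,y)\geq\dim\Hom_E(Fx,B_y)\geq-\eu{\beta}{\beta}=(m-2)s^2 ,$$
and $s$ is arbitrary.~$\Box$

\end{document}
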